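\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\TV}{\operatorname{\mathsf{TV}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
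\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sF}{\mathsf{F}}

\title{Bayesian inference of planted matchings:\\ A short proof of locality via gaps in the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sets of about $n$ points in $[0,1]$ are related by a hidden matching that moves each point a distance of order $1/n$. Fan, Wee and Yang proved that the posterior marginals of this matching are approximated by computations on windows of bounded size, and that their empirical statistics have an infinite-volume limit, both for exact and for partial matching. We give a short, self-contained proof of all of these results under the original assumptions. It rests on one observation: the planted matching rarely crosses a large gap in the data, so the posterior rarely does either. This replaces the free energy estimates, the rewiring of matchings and the two-replica coupling of the original proof. It also improves the error bounds, and shows that exact matching can be approximated locally without sorting the data.
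\end{abstract}

\tableofcontents

\section{Introduction}

In particle tracking, record linkage and related tasks, one sees two noisy copies of a point set and must decide which points correspond. When the noise is comparable to the spacing between points, the correspondence cannot be recovered, and the natural object to report is its posterior distribution. This is a Gibbs measure on matchings that couples all of the data. Fan, Wee and Yang \cite{FWY} posed two questions about it:
\begin{enumerate}
\item Can the posterior law of the partner of one point be computed, up to a small error, from a bounded number of points?
\item Do averages of statistics of these laws converge as the sample grows?
\end{enumerate}
They answered both in dimension one, for an \emph{exact} model in which every point is observed and a \emph{partial} model in which points are missing at random. In the exact model, their windows are aligned by first sorting the two samples.

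Their proof controls long edges by free energy and permanent estimates, once for the full posterior and once for its restrictions to windows. It then rewires matchings to create cuts, and couples two posterior samples at a common cut. Each such cut is only guaranteed a very small probability. Our purpose is to show that these steps can be avoided by using cuts that are visible in the data and have posterior probability close to one.

\subsection{Summary of results}

We prove the four theorems of \cite{FWY} (Theorems 2.4, 2.7, 2.9 and 2.11 there), together with the propositions that define their limits. No result of \cite{FWY} is used. The outside tools are McDiarmid's inequality and basic properties of Poisson processes.

\paragraph{Partial matching.} With windows of radius $M/n$, the average total variation error decays faster than every power of $1/M$. The bound in \cite{FWY} is at best a fixed power of $1/\log M$.

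\paragraph{Exact matching.} For the sorting algorithm of \cite{FWY}, the error decays faster than every power of $1/\log M$, again in place of a fixed power. Moreover, if the window is allowed to end at gaps in the data, then sorting is unnecessary and the error decays faster than every power of the inverse radius (Corollary~\ref{cor:nosort}). This is compatible with the failure of nearest-neighbor windows noted in \cite{FWY}, since those windows are not adapted to the gaps.

\medskip
Like the original proof, ours is confined to dimension one.

\subsection{Related work}

\paragraph{Statistical inference of planted matchings.}
The closest work is \cite{FWY}. The models, the two windowed algorithms and the limit objects below are theirs, as is the construction of the limit by a Cauchy argument. Geometric planted matchings were studied earlier in \cite{Chertkov,KNW}, and models with independent edge weights in \cite{MMX}. We use the fact that the planted matching is itself a sample from the posterior, known in this literature as the Nishimori identity \cite{ZK}.

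\paragraph{Gibbs measures on permutations.}
Biskup and Richthammer \cite{BR} classified the Gibbs measures on permutations of a one-dimensional point set for a class of convex potentials. The notions of cut and flow that we use come from their work, and the coupling in \cite{FWY} adapts their duplication argument. Common cuts of two permutations also appear in the study of lattice models by Klippel, Taggi and Wu \cite{KTW}. That rare empty regions can decouple a one-dimensional disordered system is a familiar idea. What we add is that the planted structure makes it rigorous here with no energy estimate, and that it also controls windows whose ends are not at gaps.

\paragraph{Local functionals of point processes.}
Our law of large numbers follows the local comparison of binomial and Poisson processes used by Penrose and Yukich \cite{PY}. As in \cite{FWY}, concentration comes from truncation and bounded differences \cite{McD}.

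\section{Main results}

\subsection{Models}

The following is Assumption 2.3 of \cite{FWY}. It is in force throughout.

\begin{assumption}\label{asm}
$\Lambda$ is a continuous probability density on $[0,1]$ with $0<\Lambda_{\min}\le\Lambda\le\Lambda_{\max}$. The function $q=e^{-V}$ is an even probability density on $\R$. There are $c_0,C_0,\delta>0$, $V_{\min}\in\R$ and a non-decreasing function $g$ such that
\[
c_0|t|^{1+\delta}\le V(t)-V_{\min}\le g(|t|)\le C_0(1+|t|^{C_0})\qquad\text{for all }t\in\R.
\]
\end{assumption}

\paragraph{Data model.}
Draw $N$ i.i.d.\ latent pairs $(\bar X_k,\bar Y_k)\in[0,1]^2$ from the density
\[
p_n(s,s')=\cZ_n^{-1}\sqrt{\Lambda(s)\Lambda(s')}\,q(n(s-s')),
\]
whose marginal density we write as $p_n(s)$. Each of the $2N$ coordinates is observed independently with probability $p$. The observed values are listed in independent uniformly random orders as $X_1,\dots,X_{N_X}$ and $Y_1,\dots,Y_{N_Y}$, and the fully observed pairs form the planted matching $\pi^*$. We work with the rescaled points
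\[
x_i=nX_i,\qquad y_j=nY_j,
\]
and view a matching as a set of edges $(x_i,y_j)$. We write $\pi(i)$ for the partner of $x_i$, with $\pi(i)=\varnothing$ if there is none. Let $P$ be the conditional law of $\pi^*$ given the data, and let $P_i$ be the law of $\pi(i)$ under $P$.

\paragraph{Exact matching model.}
Here $N=n$ and $p=1$, and we set $\alpha=1$. The posterior is supported on bijections, and
\begin{equation}\label{eq:postexact}
P(\pi)\propto\prod_{(x,y)\in\pi}q(x-y).
\end{equation}

\paragraph{Partial matching model.}
Here $p\in(0,1)$, $\alpha=(1-p)^{-2}$ and $N\sim\operatorname{Poisson}(\alpha/\cZ_n)$. The posterior is supported on all partial matchings, and with $h_n(s)=\sqrt{\Lambda(s)}/p_n(s)$,
\begin{equation}\label{eq:postpartial}
P(\pi)\propto\prod_{(x,y)\in\pi}w_n(x,y),\qquad w_n(x,y)=q(x-y)\,h_n(x/n)\,h_n(y/n).
\end{equation}
Both formulas are checked in Appendix~\ref{app:basic}.

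\paragraph{Limit model.}
Draw $S\sim\Lambda$. Given $S$, take a Poisson process of pairs $(x,y)\in\R^2$ with intensity $\alpha\Lambda(S)q(y-x)\ud x\ud y$, and add an independent \emph{root pair} $(0,\eps)$ with $\eps\sim q$. The coordinate $0$ of the root is observed, and every other coordinate is observed independently with probability $p$. Let $\sX$ and $\sY$ be the sets of observed first and second coordinates, and let $\pi^*$ again consist of the fully observed pairs. By the marking and mapping theorems \cite{LP}, this is the model of Definitions 2.5 and 2.10 in \cite{FWY}. We write $\P_\infty$ and $\E_\infty$ for its law and expectation.

\begin{definition}
A \emph{matching cost} is a bounded function $f(\mu,j)$ of a probability vector $\mu$ on $\N$ and an index $j\in\N$, with two properties. It is unchanged when one permutation of $\N$ is applied to both arguments, and $|f(\mu,j)-f(\mu',j)|\le\iota(\TV(\mu,\mu'))$ for a function $\iota$ that tends to $0$ at $0$. We apply $f$ to vectors on other countable sets by enumerating them and padding with zeros.
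\end{definition}

Constants $C,c>0$ depend only on $p$ and the objects in Assumption~\ref{asm}, unless a subscript shows more. An event holds \emph{w.h.p.}\ if its complement has probability $O(e^{-n^{1/10}})$, where the implied constant may depend on every parameter other than $n$. This is stronger than the guarantee $1-\exp(-(\log n)^\kappa)$, for each $\kappa>1$ and large $n$, in \cite{FWY}. By Borel--Cantelli, such events hold almost surely for all large $n$.

\subsection{Results for partial matching}

\subsubsection{Local computation of posterior marginals}

Algorithm 1 of \cite{FWY} forms the measure \eqref{eq:postpartial} using only the observed points in the window $W_i=[\lfloor x_i\rfloor-M,\lfloor x_i\rfloor+M]$. Its output $\widehat P_i^M$ is the law of $\pi(i)$ under this measure.

\begin{theorem}\label{thm:partialalg}
For every $A>0$ there is $C_A$ such that, for each $M\ge2$, w.h.p.
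\begin{equation}\label{eq:partialrate}
\frac1{N_X}\sum_{i=1}^{N_X}\TV(P_i,\widehat P_i^M)\le C_AM^{-A}.
\end{equation}
The same holds for the centered windows $W_i=[x_i-M,x_i+M]$. In particular, if $M=KL$ with $K>0$ and $L\ge1$, then w.h.p.\ the left side is at most
\begin{equation}\label{eq:partialKL}
CL^{-\delta/2}+C\big(1-e^{-CL\log L}\big)^{K/3}.
\end{equation}
\end{theorem}

\subsubsection{Asymptotics of the posterior law}

In the limit model, consider the Gibbs measure on partial matchings between $\sX\cap[-M,M]$ and $\sY\cap[-M,M]$ with edge weights $q(x-y)/\Lambda(S)$. Let $Q_M$ be the law of the partner of $0$ under this measure.\footnote{Equivalently, edges have weight $q(x-y)$ and unmatched points have weight $\sqrt{\Lambda(S)}$. This is the measure defined before Proposition 2.8 of \cite{FWY}. The term $U$ in the exponent there must be read as $\log\sqrt{\Lambda(S)}$, which is the limit of their $U_n=-\log h_n$.}

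\begin{theorem}\label{thm:partiallimit}
There is an almost surely unique random probability vector $\sQ$ on $\{\varnothing\}\cup\sY$ with $\E_\infty\TV(Q_M,\sQ)\to0$ as $M\to\infty$. For every matching cost $f$, almost surely
\[
\lim_{n\to\infty}\frac1{N_X}\sum_{i=1}^{N_X}f(P_i,\pi^*(i))=\E_\infty f(\sQ,\pi^*(0)).
\]
\end{theorem}

\subsection{Results for exact matching}

\subsubsection{Local computation of posterior marginals}

In the exact model we relabel the data so that $x_1<\dots<x_n$ and $y_1<\dots<y_n$. Algorithm 2 of \cite{FWY} forms the measure \eqref{eq:postexact} on bijections between the $x_l$ and the $y_l$ with $|l-i|\le M$. Its output $\widehat P_i^M$ is the law of $\pi(i)$ under this measure.

\begin{theorem}\label{thm:exactalg}
For every $A>0$ there is $C_A$ such that, for each integer $M\ge2$, w.h.p.
\begin{equation}\label{eq:exactrate}
\frac1n\sum_{i=1}^n\TV(P_i,\widehat P_i^M)\le C_A(\log M)^{-A}.
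\end{equation}
In particular, if $M=KL$ with $K,L\ge1$, then w.h.p.\ the left side is at most
\begin{equation}\label{eq:exactKL}
CL^{-\delta}+C\big(1-e^{-CLg(4L/\Lambda_{\min})}\big)^{K/3}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:nosort}
For every $A\ge1$ and all $R\ge R_0(A)$, there is a rule that computes $\widetilde P_i$ from the observed points in $[x_i-2R,x_i+2R]$ alone, without their global ranks, such that $\frac1n\sum_i\TV(P_i,\widetilde P_i)\le2R^{-A}$ w.h.p.
\end{corollary}

\subsubsection{Asymptotics of the posterior law}

In the limit model, list the points in increasing order as $(\sX_a)_{a\in\Z}$ and $(\sY_a)_{a\in\Z}$, with $(\sX_0,\sY_0)$ the root pair. Then $\pi^*$ is a bijection of $\Z$. Its \emph{flow} is
\begin{equation}\label{eq:flow}
\sF=\#\{l:l\le a<\pi^*(l)\}-\#\{l:\pi^*(l)\le a<l\}.
\end{equation}
Consider the Gibbs measure with edge weights $q(x-y)$ on bijections from $\{\sX_a:|a|\le M\}$ to $\{\sY_{a+\sF}:|a|\le M\}$. Let $Q_M$ be the law of the partner of $0$ under this measure.

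\begin{theorem}\label{thm:exactlimit}
Almost surely, both counts in \eqref{eq:flow} are finite for all $a\in\Z$, and $\sF$ does not depend on $a$. There is an almost surely unique random probability vector $\sQ$ on $\sY$ with $\E_\infty\TV(Q_M,\sQ)\to0$ as $M\to\infty$. For every matching cost $f$, almost surely
\[
\lim_{n\to\infty}\frac1n\sum_{i=1}^nf(P_i,\pi^*(i))=\E_\infty f(\sQ,\pi^*(0)).
\]
\end{theorem}

\section{Proof overview}

\paragraph{Gaps are cuts.}
Within distance $R$ of a typical point, on each side, there is a gap in the $x$-points of length of order $\log R$. An edge that crosses the middle of such a gap has length of order at least $\log R$. The noise has superexponential tails, so the planted matching has such an edge nearby with probability smaller than any power of $1/R$. Since $\pi^*$ is a posterior sample, the same bound holds under $P$ at most sites. Thus most points are enclosed by two nearly certain cuts, between which the posterior is an explicit finite Gibbs measure. This is Proposition~\ref{prop:good}.

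\paragraph{Two scales.}
In the exact model, $\widehat P_i^M$ is a marginal of $P(\,\cdot\mid\cH)$, where $\cH$ is the event that there are cuts at both ends of the window. Let $\cE$ be the event that there are cuts at two gaps enclosing $x_i$ inside the window. Given $\cE$, the partner of $x_i$ is independent of $\cH$, so
\[
\TV(P_i,\widehat P_i^M)\le P(\cE^c)+P(\cE^c)/P(\cH).
\]
The proposition at scale $\sqrt M$ gives $P(\cE^c)\le M^{-1/2}$. The same proposition, at a scale that is a small power of $\log M$, encloses each end of the window in a tiny block. The single configuration that matches this block in sorted order then gives $P(\cH)\ge\frac12M^{-1/4}$. In the partial model, one scale is enough.

\paragraph{Asymptotics.}
We call a statistic local if it depends only on the latent pairs whose connecting segment meets a fixed interval. With this convention the flow across a point is exactly local. One law of large numbers for such statistics (Lemma~\ref{lem:lln}) supplies both the concentration behind Proposition~\ref{prop:good} and the passage to the limit.

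\appendix

\section{Estimates common to both models}

\subsection{The data density and the posterior}\label{app:basic}

Extend $\Lambda$ by zero outside $[0,1]$. For $s\in[0,1]$,
\[
n\cZ_n\,p_n(s)=\int_\R\sqrt{\Lambda(s)\Lambda(s+t/n)}\,q(t)\ud t.
\]
The right side lies between $\Lambda_{\min}\int_0^{1/2}q$ and $\Lambda_{\max}$. By dominated convergence, it tends to $\Lambda(s)$ along any sequence $s_n\to s\in(0,1)$. Integrating over $s$ shows that $n\cZ_n\to1$. Hence
\begin{equation}\label{eq:basic}
c\le p_n(s)\le C,\qquad h_n(s)\le C,\qquad h_n(s_n)\to\Lambda(s)^{-1/2}\ \text{ if }s_n\to s\in(0,1).
\end{equation}

In the exact model, the likelihood of $\pi$ is $\prod_ip_n(X_i,Y_{\pi(i)})$. Its factors $\sqrt\Lambda$ do not depend on $\pi$, which gives \eqref{eq:postexact}.

In the partial model, put $\nu=\alpha/\cZ_n$. The fully observed pairs, the lone $X$-values and the lone $Y$-values are independent Poisson processes with intensities $\nu p^2p_n(s,s')$, $\nu p(1-p)p_n(s)$ and $\nu p(1-p)p_n(s')$. After uniform labeling, the joint density of the data and $\pi^*$ is a constant times $(N_X!N_Y!)^{-1}$ times the product of these intensities over the edges and the unmatched points. Joining two unmatched points $s,s'$ therefore multiplies the density by
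\[
\frac{\nu p^2p_n(s,s')}{\nu^2p^2(1-p)^2p_n(s)p_n(s')}=q(n(s-s'))\,h_n(s)\,h_n(s'),
\]
which gives \eqref{eq:postpartial}.

\subsection{A law of large numbers}

The \emph{span} of a pair $(x,y)$ is the closed interval with ends $x$ and $y$, and its \emph{length} is $|x-y|$. Let $\cS_R\subset\R^2$ be the set of pairs whose span meets $[-R,R]$. Then
\begin{equation}\label{eq:span}
\iint_{\cS_R}\1\{|y-x|\ge G\}\,q(y-x)\ud x\ud y=\int_{|t|\ge G}(2R+|t|)\,q(t)\ud t<\infty\qquad(G\ge0).
\end{equation}
In particular, the limit model has almost surely finitely many pairs in each $\cS_R$.

Mark every latent pair by which of its coordinates are observed. The \emph{view} $\omega_i$ from $x_i$ consists of the number $x_i/n$ and the set of marked pairs $(n\bar X_k-x_i,\,n\bar Y_k-x_i)$, $k\le N$. The view $\omega$ in the limit model consists of $S$ and all the marked pairs. A measurable function of a view is \emph{$R$-local} if it depends only on the number and on the marked pairs in $\cS_R$.

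\begin{lemma}\label{lem:lln}
Fix $R,\eta>0$, and let $F_n$ be $R$-local functions with values in $[0,1]$. Then w.h.p.
\[
\bigg|\frac1{N_X}\sum_{i=1}^{N_X}F_n(\omega_i)-\E_\infty F_n(\omega)\bigg|\le\eta.
\]
\end{lemma}

\begin{proof}
By the Poisson tail bound, $|N-\E N|\le n^{2/3}$ w.h.p. Conditioning on $N$, it suffices to treat an arbitrary deterministic sequence $N$ with $N/n\to\alpha$. Put $T=\sum_iF_n(\omega_i)$.

\emph{Mean.} By exchangeability, $\E T/(Np)$ is the mean of $F_n$ at the view from $n\bar X_1$, given that this point is observed. The density of $(\bar X_1,n(\bar Y_1-\bar X_1))$ is $(n\cZ_n)^{-1}\sqrt{\Lambda(s)\Lambda(s+t/n)}\,q(t)$, which converges in $L^1$ to $\Lambda(s)q(t)$. Given $\bar X_1=s\in(0,1)$, the other $N-1$ pairs in the view are i.i.d.\ and independent of $\bar Y_1$. Their density, multiplied by $N-1$, is
\[
\frac{N-1}{n^2\cZ_n}\sqrt{\Lambda(s+x/n)\Lambda(s+y/n)}\;q(y-x).
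\]
By \eqref{eq:span} and dominated convergence, this tends to $\alpha\Lambda(s)q(y-x)$ in $L^1(\cS_R)$. So the binomial number of these pairs in $\cS_R$ converges in total variation to the corresponding Poisson law. Given that number, the pairs are i.i.d.\ with a density that converges in $L^1$. The marks have the same law as in the limit model. Integrating over $s$, the view restricted to $\cS_R$ converges in total variation to that of the limit model. Hence $\E T/(Np)-\E_\infty F_n(\omega)\to0$.

\emph{Concentration.} Let $m=\lceil n^{1/8}\rceil$, and define $T'$ as follows. Discard all pairs of rescaled length greater than $m$. In the remaining configuration, sum $F_n$ over the observed $x$-points in each cell $[l,l+1)$, $0\le l\le n$. Cap each of these sums at $m$, and add them. Then $T'=T$ unless a pair was discarded or a cell contains at least $m$ latent $x$-points. By \eqref{eq:basic},
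\[
\P(T'\ne T)\le CN\int_{|t|>m}q(t)\ud t+(n+1)\binom Nm\Big(\frac Cn\Big)^m=O(ne^{-m}).
\]
As $0\le T,T'\le N$, also $\E T-\E T'\to0$.

A retained pair affects only the cells within distance $R$ of its span. Replacing one marked pair therefore changes $T'$ by at most $b=2m(m+2R+2)$. McDiarmid's inequality \cite{McD} states that a function of $N$ independent variables, which changes by at most $b$ when any one is replaced, deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/(Nb^2))$. For $t=\eta Np/2$ the exponent is of order $\sqrt n$.

Thus $|T/(Np)-\E_\infty F_n(\omega)|\le\eta$ w.h.p. The case $F_n\equiv1$ gives $|N_X/(Np)-1|\le\eta$ w.h.p. Since $\eta$ is arbitrary, dividing proves the lemma.
\end{proof}

\subsection{Gaps and long edges}

Let $\lambda=\alpha\Lambda_{\max}$. At a scale $R>1$, put
\[
G=\frac{\log R}{4\lambda}.
\]
An edge is \emph{long} if its length is at least $G$. A \emph{wall} is a real number at distance at least $G$ from every observed $x$-point. Let $\cB_i$ be the set of matchings that have a long edge whose span meets $[x_i-R,x_i+R]$. Every edge has an $x$-point at one end, so
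\begin{equation}\label{eq:wall}
\text{if $\pi\notin\cB_i$, then no edge of $\pi$ has a wall of $[x_i-R,x_i+R]$ in its span.}
\end{equation}

\begin{definition}
Fix $A\ge1$. An index $i$ is \emph{$R$-good} if:
\begin{enumerate}[(a)]
\item the interval $[x_i-2R,x_i+2R]$ contains at most $R^2$ observed points;
\item there are walls $u\in[x_i-R,x_i)$ and $v\in(x_i,x_i+R]$;
\item $P(\cB_i)\le R^{-A}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:good}
For every $A\ge1$ and $R\ge R_0(A)$, w.h.p.\ at most $R^{-A}N_X$ indices fail to be $R$-good.
\end{proposition}

\begin{proof}
Once $G\le R$, the events (a), (b) and $\{\pi^*\in\cB_i\}$ are $2R$-local functions of $\omega_i$. We estimate them in the limit model, conditionally on $S$.

The number of non-root pairs in $\cS_{2R}$ is Poisson with mean at most $CR$, by \eqref{eq:span}. So (a) fails with probability at most $Ce^{-R}$.

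Each of $(-R,0)$ and $(0,R)$ contains $\lfloor R/(2G)\rfloor$ disjoint open intervals of length $2G$. These are free of $x$-points independently, each with probability at least $e^{-2\lambda G}=R^{-1/2}$. The midpoint of a free interval is a wall. So (b) fails with probability at most $2\exp(-R^{-1/2}\lfloor R/(2G)\rfloor)$.

By \eqref{eq:span}, the expected number of long pairs in $\cS_R$, including the root, is at most
\[
\int_{|t|\ge G}\big(1+\lambda(2R+|t|)\big)q(t)\ud t\le CRe^{-c(\log R)^{1+\delta}}.
\]

All three bounds decay faster than any power of $R$. For large $R$, their sum is therefore at most $\theta:=R^{-2A}/5$. Let $\Xi(\pi)$ be the fraction of indices $i$ with $\pi\in\cB_i$. By Lemma~\ref{lem:lln}, w.h.p.\ the fraction of indices violating (a) or (b) is at most $2\theta$, and $\Xi(\pi^*)\le2\theta$.

Now we use that $P$ is the conditional law of $\pi^*$ given the data:
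\[
\E\big[P(\Xi>2\theta)\big]=\P\big(\Xi(\pi^*)>2\theta\big)=O(e^{-n^{1/10}}).
\]
By Markov's inequality, $P(\Xi>2\theta)\le\theta$ w.h.p. On this event, since $\Xi\le1$,
\[
\frac1{N_X}\sum_iP(\cB_i)=\sum_\pi P(\pi)\,\Xi(\pi)\le3\theta.
\]
So the fraction of indices violating (c) is at most $3\theta R^A$. Finally, $2\theta+3\theta R^A\le R^{-A}$.
\end{proof}

We will repeatedly use that conditioning a probability measure $\mu$ on an event $\cE$ moves it, and so each of its marginals, by at most $\mu(\cE^c)$ in total variation.

\section{Proofs for exact matching}

\subsection{Proof of Theorem \ref{thm:exactalg}}

For $0\le k\le n$, let $\cC_k$ be the event that $\pi$ has a \emph{cut} at $k$, meaning that it maps $\{1,\dots,k\}$ onto itself. The weight \eqref{eq:postexact} is a product over edges. Hence, for $j<k$ and conditionally on $\cC_j\cap\cC_k$, the restrictions of $\pi$ to the index sets $[1,j]$, $(j,k]$ and $(k,n]$ are independent. The middle one has the law
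\[
\mu_{j,k}(\sigma)\propto\prod_{j<l\le k}q(x_l-y_{\sigma(l)}),\qquad\sigma\text{ a permutation of }(j,k].
\]

\begin{lemma}\label{lem:block}
Let $\gamma=C_0+3$. If $R$ is large enough and $i$ is $R$-good, then:
\begin{enumerate}[(i)]
\item there are $j<i\le k$ with $k-j\le R^2$ and $P(\cC_j\cap\cC_k)\ge1-R^{-A}$;
\item $P(\cC_{i-1}\cap\cC_i)\ge\exp(-R^\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take walls $u,v$ as in (b), and let $j$ and $k$ be the numbers of $x$-points to the left of $u$ and $v$. Then $j<i\le k$, and $k-j\le R^2$ by (a). By (c), some bijection lies outside $\cB_i$. By \eqref{eq:wall}, any such bijection matches the $x$-points to the left of $u$ with the $y$-points to the left of $u$, and likewise for $v$. Therefore the $y$-points in $(u,v)$ are exactly $y_{j+1},\dots,y_k$, and $\cB_i^c\subseteq\cC_j\cap\cC_k$. This proves (i).

It also shows that $|x_l-y_l|\le2R$ for $j<l\le k$. So the identity permutation of $(j,k]$ has weight at least $e^{-(k-j)(V_{\min}+g(2R))}$, whereas every permutation has weight at most $e^{-(k-j)V_{\min}}$. The identity has cuts at $i-1$ and $i$. Thus, for large $R$,
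\[
P(\cC_{i-1}\cap\cC_i)\ge P(\cC_j\cap\cC_k)\,\mu_{j,k}(\mathrm{id})
\ge\frac{e^{-R^2g(2R)}}{2\,\lfloor R^2\rfloor!}\ge e^{-R^\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exactalg}]
Fix $A\ge1$. Since $\TV\le1$, we may assume that $M$ is large in terms of $A$. Define two scales,
\[
R=\sqrt M,\qquad r=\big(\tfrac18\log M\big)^{1/\gamma}.
\]
Consider an index $M<i\le n-M$ such that $i$ is $R$-good and $i-M$ and $i+M$ are both $r$-good. Put $a=i-M-1$, $b=i+M$ and $\cH=\cC_a\cap\cC_b$. Then $\widehat P_i^M$ is the law of $\pi(i)$ under $P(\,\cdot\mid\cH)$.

Lemma~\ref{lem:block}(i) at $i$ gives an event $\cE=\cC_j\cap\cC_k$ with $a<j<i\le k<b$. Lemma~\ref{lem:block}(ii) applies at $i\pm M$ with scale $r$. Together they give
\[
P(\cE^c)\le M^{-1/2},\qquad P(\cC_a)\ge M^{-1/8},\qquad P(\cC_b)\ge M^{-1/8}.
\]
Given $\cE$, the event $\cC_a$, the value $\pi(i)$ and the event $\cC_b$ are determined by the left, middle and right restrictions of $\pi$, so they are independent. This has two consequences. First,
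\[
P(\cH)\ge P(\cH\cap\cE)=\frac{P(\cC_a\cap\cE)\,P(\cC_b\cap\cE)}{P(\cE)}\ge\big(M^{-1/8}-M^{-1/2}\big)^2\ge\tfrac12M^{-1/4}.
\]
Second, $\pi(i)$ has the same law under $P(\,\cdot\mid\cE)$ as under $P(\,\cdot\mid\cH\cap\cE)$. Comparing $P_i$ and $\widehat P_i^M$ with this common law,
\[
\TV(P_i,\widehat P_i^M)\le P(\cE^c)+P(\cE^c\mid\cH)\le P(\cE^c)+\frac{P(\cE^c)}{P(\cH)}\le3M^{-1/4}.
\]
Proposition~\ref{prop:good}, at the scales $R$ and $r$, bounds the number of remaining indices. We obtain w.h.p.
\[
\frac1n\sum_{i=1}^n\TV(P_i,\widehat P_i^M)\le3M^{-1/4}+\frac{2M}n+R^{-A}+2r^{-A}\le C_A(\log M)^{-A/\gamma}.
\]
As $A$ is arbitrary and $\gamma$ does not depend on it, \eqref{eq:exactrate} follows.

To deduce \eqref{eq:exactKL}, take $C$ large. If $L\le2$, the first term of \eqref{eq:exactKL} is at least $1$. Suppose $L>2$. Since $\Lambda_{\min}\le1$ and $g(1)>0$, we have $CLg(4L/\Lambda_{\min})\ge L$. If $K\le e^L$, the second term is then at least
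\[
C(1-e^{-L})^{e^L/3}\ge C\,4^{-1/3}\ge1.
\]
In these cases there is nothing to prove. In the remaining case $\log M>L$, and \eqref{eq:exactrate} with $A=\delta$ gives the bound $CL^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nosort}]
Check (a) and (b), and let $u,v$ be the nearest walls on the two sides of $x_i$. If $(u,v)$ contains equally many $x$-points and $y$-points, let $\widetilde P_i$ be the marginal at $x_i$ of the Gibbs measure on bijections between them. If any check fails, return an arbitrary vector. For $R$-good $i$, the proof of Lemma~\ref{lem:block} shows that $\widetilde P_i$ is the law of $\pi(i)$ under $P(\,\cdot\mid\cC_j\cap\cC_k)$. Hence $\TV(P_i,\widetilde P_i)\le R^{-A}$, and Proposition~\ref{prop:good} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exactlimit}}

\paragraph{Step 1: Ranks and flow.}
For the sample or the limit model, define the following sum over the latent pairs:
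\[
D(s,t)=\sum_{(x,y)}\big(\1\{x\le s\}-\1\{y\le t\}\big).
\]
A pair contributes only if its span meets the closed interval between $s$ and $t$. So in the limit model the sum has finitely many nonzero terms, for all $s,t$, almost surely. Moreover, $D(s,t)$ is $R$-local when $s,t\in[-R,R]$.

The function $D$ increases by one when $s$ passes an $x$-point, and decreases by one when $t$ passes a $y$-point. The two counts in \eqref{eq:flow} are the numbers of positive and of negative terms in $D(\sX_a,\sY_a)$. Hence they are finite, their difference does not depend on $a$, and
\begin{equation}\label{eq:rank}
D(\sX_a,\sY_b)=\sF+a-b\ \text{ in the limit model},\qquad D(x_a,y_b)=a-b\ \text{ in the sample}.
\end{equation}

\paragraph{Step 2: Fixed windows.}
Apply the following rule to a view. Take the $x$-point at $0$ and the $M$ nearest $x$-points on each side. For each such $x$, take the $y$-point with $D(x,y)=0$. Return the marginal at $0$ of the Gibbs measure on bijections between these two sets. By \eqref{eq:rank}, the rule returns $Q_M$ on $\omega$, and it returns $\widehat P_i^M$ on $\omega_i$ whenever the required points exist.

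Fix $M\le M'$. Let $\cT_R$ be the event that all the points required for $M'$ exist and lie in $[-R,R]$. This event is $R$-local, and $\P_\infty(\cT_R)\to1$ as $R\to\infty$. Let $\Phi$ be either the total variation distance between the outputs for $M$ and $M'$, or the cost $f$ of the output for $M$ at the true partner of $0$. The root pair belongs to $\cS_R$, so $\Phi\1_{\cT_R}$ is bounded and $R$-local. Apply Lemma~\ref{lem:lln} to $\Phi\1_{\cT_R}$, rescaled to $[0,1]$, and to $\1_{\cT_R}$. Letting $R\to\infty$ gives, almost surely,
\begin{equation}\label{eq:fixed}
\begin{aligned}
\frac1{N_X}\sum_i\TV(\widehat P_i^M,\widehat P_i^{M'})&\longrightarrow\E_\infty\TV(Q_M,Q_{M'}),\\
\frac1{N_X}\sum_if(\widehat P_i^M,\pi^*(i))&\longrightarrow\E_\infty f(Q_M,\pi^*(0)).
\end{aligned}
\end{equation}

\paragraph{Step 3: Growing windows.}
Theorem~\ref{thm:exactalg} provides deterministic numbers $e_M\to0$ such that, almost surely,
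\begin{equation}\label{eq:eM}
\limsup_{n\to\infty}\frac1{N_X}\sum_i\TV(P_i,\widehat P_i^M)\le e_M.
\end{equation}
The triangle inequality and \eqref{eq:fixed} give $\E_\infty\TV(Q_M,Q_{M'})\le e_M+e_{M'}$. Thus $(Q_M)$ is Cauchy in the Banach space $L^1(\P_\infty;\ell^1)$. Its unique limit $\sQ$ is almost surely a probability vector, and $\E_\infty\TV(Q_M,\sQ)\le e_M$.

Since $f$ is bounded and has modulus of continuity $\iota$, for each $\eta>0$ there is $C_{f,\eta}$ with
\[
|f(\mu,j)-f(\mu',j)|\le\eta+C_{f,\eta}\TV(\mu,\mu').
\]
Use this once to replace $P_i$ by $\widehat P_i^M$, and once to replace $\sQ$ by $Q_M$. By \eqref{eq:fixed} and \eqref{eq:eM}, almost surely
\[
\limsup_{n\to\infty}\bigg|\frac1{N_X}\sum_if(P_i,\pi^*(i))-\E_\infty f(\sQ,\pi^*(0))\bigg|\le2\eta+2C_{f,\eta}\,e_M.
\]
Let $M\to\infty$ and then $\eta\to0$, both along sequences. \qed

\section{Proofs for partial matching}

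\subsection{Proof of Theorem \ref{thm:partialalg}}

Fix $A\ge1$. We may again assume that $M$ is large, and we put $R=M-1$. Both choices of window satisfy
\[
[x_i-R,x_i+R]\subseteq W_i\subseteq[x_i-2R,x_i+2R].
\]
Let $i$ be $R$-good, with walls $u,v$, and let $\widehat P$ be the Gibbs measure on partial matchings in $W_i$. Let $\cE$ be the event that no edge has exactly one end in $(u,v)$. Given $\cE$, the matching inside $(u,v)$ has the same law under $P$ and under $\widehat P$, namely \eqref{eq:postpartial} formed from the points in $(u,v)$. Also $\cE^c\subseteq\cB_i$ by \eqref{eq:wall}. Therefore
\[
\TV(P_i,\widehat P_i^M)\le P(\cB_i)+\widehat P(\cB_i).
\]
The first term is at most $R^{-A}$ by (c). For the second, deleting an edge $(x,y)$ is an injection on the matchings that contain it, and it divides their weight by $w_n(x,y)$. So this edge has $\widehat P$-probability at most $w_n(x,y)$, which is at most $Cq(x-y)$ by \eqref{eq:basic}. By (a), there are at most $R^4$ possible edges in $W_i$. Hence, for large $R$,
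\[
\widehat P(\cB_i)\le CR^4\sup_{|t|\ge G}q(t)\le CR^4e^{-c(\log R)^{1+\delta}}\le R^{-A}.
\]
By Proposition~\ref{prop:good}, the average error is at most $3R^{-A}$ w.h.p. This proves \eqref{eq:partialrate}.

The bound \eqref{eq:partialKL} follows in the same way as \eqref{eq:exactKL}. For large $C$ it is at least $1$ if $L\le2$ or $K\le e^L$, because $CL\log L\ge L$ when $L>2$. Otherwise $M>L$, and \eqref{eq:partialrate} with $A=\delta/2$ applies. \qed

\subsection{Proof of Theorem \ref{thm:partiallimit}}

Use the centered windows, and set $h_n=1$ outside $[0,1]$. For a view with location $s$, let $Q_{M,n}$ be the marginal at $0$ of the Gibbs measure on the observed points in $[-M,M]$, with edge weights
\[
q(x-y)\,h_n(s+x/n)\,h_n(s+y/n).
\]
On the view $\omega_i$, this equals $\widehat P_i^M$. On the limit view $\omega$, there are finitely many edges, and their weights tend to $q(x-y)/\Lambda(S)$ by \eqref{eq:basic}. So $\TV(Q_{M,n},Q_M)\to0$ almost surely under $\P_\infty$.

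For $M\le M'$, the functions $\TV(Q_{M,n},Q_{M',n})$ and $f(Q_{M,n},\pi^*(0))$ are bounded and $M'$-local. Lemma~\ref{lem:lln} and bounded convergence give \eqref{eq:fixed}, and Theorem~\ref{thm:partialalg} gives \eqref{eq:eM}. Step 3 in the proof of Theorem~\ref{thm:exactlimit} uses only these two statements, so it completes the proof. \qed

\end{document}
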